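\documentclass[a4paper, 11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\qedsymb}{\hspace*{\stretch{1}}$\blacksquare$}

\begin{document}
\begin{center}
\Large{\textbf{A short proof of factorized scattering in the
classical hyperbolic $C_n$ Sutherland model}}
\end{center}
\bigskip
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We give a short, self-contained proof of Pusztai's theorem that the
scattering map of the classical hyperbolic $C_n$ Sutherland model
factorizes for all non-zero couplings. We use a Lax matrix that becomes
\emph{triangular} as $t \to \pm\infty$. Each asymptotic phase can be read
off from one component of an eigenvector, and the sum of the components of
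this eigenvector is conserved. The phase shifts then follow by back
substitution, without evaluating any determinant.
\end{abstract}
\newpage

\section{Introduction}
In several integrable systems of repelling particles on the line, a
many-body collision has the same outcome as a succession of two-body
collisions. For the models of type $A_n$ this was established by Moser
\cite{MoserToda}, \cite{Moser1977}, Kulish \cite{Kulish} and Ruijsenaars
\cite{Ruij}, and Hubacher \cite{Hubacher} derived it for a class of pair
potentials from the conservation of the asymptotic velocities. The
corresponding theorem for the hyperbolic $C_n$ Sutherland model is due to
Pusztai \cite{P1}, who later extended it to $BC_n$ \cite{P4}.

The $C_n$ model describes $n$ particles at positions
$q_1 > \ldots > q_n > 0$, with Hamiltonian
\be
H = \frac{1}{2} \sum_{c = 1}^n p_c^2
+ \sum_{1 \leq a < b \leq n}
\left( \frac{g^2}{\sinh^2(q_a - q_b)} + \frac{g^2}{\sinh^2(q_a + q_b)} \right)
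+ \frac{1}{2} \sum_{c = 1}^n \frac{g_2^2}{\sinh^2(2 q_c)},
\label{H}
\ee
where $g, g_2 \in \bR \setminus \{ 0 \}$. (The factor $1/2$ in the last term
is discussed in the Remark closing Section 3.) Our aim is a simpler proof
of the main result of \cite{P1}, Theorem 3 of that paper, which appears
below as Theorem 5.

The proof in \cite{P1} adapts the method of \cite{Ruij}. The trajectories
are expressed through the eigenvalues of a geodesic flow in $U(n,n)$, and
Ruijsenaars' theorem on exponential matrix flows reduces their asymptotics
to the minors of a deformed Cauchy matrix. Most of the effort goes into
finding that matrix. Two applications of Jacobi's theorem on complementary
minors, together with perturbed Cauchy determinants, give a linear and a
quadratic equation. The correct root is then selected by a smoothness and
continuity argument over the whole phase space. The proof in \cite{P4}
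rests on the same matrix and on the action-angle duality of \cite{P2},
\cite{P3}.

We need none of these steps. We follow one eigenvector of the Lax matrix
along one trajectory, and compare the sum of its components at
$t = +\infty$ and $t = -\infty$. At both ends the Lax matrix is triangular,
so this sum can be computed by a first order recursion.

Several ingredients are classical. The matrix equations of Lemma 1 are
those of the projection method \cite{OP}, and our verification of them uses
the commutation relation familiar from Hamiltonian reduction \cite{KKS}.
Integrating the repulsive forces to show that the particles separate, and
extracting scattering data from eigenvector components, are ideas of Moser
\cite{MoserToda}, \cite{Moser1975}. The fact that the second Lax matrix
annihilates $(1, \ldots, 1)^T$ was exploited by Shastry and Sutherland
\cite{SS}. R\"omer, Shastry and Sutherland \cite{RSS} combined it with the
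large time limit of the $\coth$ Lax matrix to study first integrals in type
$A_n$. To our knowledge, the derivation of the phase shifts through
Lemmas 3 and 4 is new. No result of the cited papers is assumed below.

Section 2 sets up the Lax representation. Section 3 contains the proof of
the theorem, and Section 4 comments on its scope.

\section{Preliminaries}
Throughout, $q(t)$ is a fixed solution of the model (\ref{H}). By
conservation of energy its velocity is bounded and it stays away from the
walls, so it is defined for all $t \in \bR$. The indices $a, c$ run over
$1, \ldots, n$, and $k, l$ run over $1, \ldots, N$, where $N := 2n$.

\subsection{The equations of motion}
Write $k' := N + 1 - k$, and add to each particle its mirror image:
\[
x_c := q_c, \qquad x_{c'} := -q_c, \qquad \mbox{so that} \quad
x_1 > \ldots > x_N.
\]
Let $E := (1, \ldots, 1)^T \in \bR^N$, let $C$ be the matrix with entries
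$C_{k,l} := \delta_{k',l}$, and put
\be
G := g (E E^* - \1_N) + \kappa C, \qquad \kappa := g_2 - g.
\label{G}
\ee
Thus $G_{k,k} = 0$, $G_{k,k'} = g_2$, and all other entries of $G$ equal
$g$. The equations of motion read
\be
\ddot{x}_k = \sum_{l \neq k} F_{k,l}, \qquad
F_{k,l} := 2 G_{k,l}^2 \frac{\cosh(x_k - x_l)}{\sinh^3(x_k - x_l)}.
\label{Newton}
\ee

\subsection{The Lax representation}
Define $A := \diag(A_1, \ldots, A_N)$ with $A_k := e^{2 x_k}$. Define the
$N \times N$ matrices $K$ and $B$ by the following formulae, in which
$k \neq l$:
\begin{align*}
K_{k,l} & := \ri G_{k,l} \bigl( 1 + \coth(x_k - x_l) \bigr)
= \frac{2 \ri G_{k,l} A_k}{A_k - A_l},
& K_{k,k} & := \dot{x}_k, \\
B_{k,l} & := \frac{\ri G_{k,l}}{\sinh^2(x_k - x_l)}
= \frac{4 \ri G_{k,l} A_k A_l}{(A_k - A_l)^2},
& B_{k,k} & := - \sum_{l \neq k} B_{k,l}.
\end{align*}
Comparing entries gives
\be
K A = A K^*, \qquad [A, K] = 2 \ri A G.
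\label{KA}
\ee
By the first relation $A^{-1/2} K A^{1/2}$ is Hermitian, so $K$ is
diagonalizable. (Up to signs and the order of the basis vectors, this
Hermitian matrix is the Lax matrix $L$ of \cite{P1}.) The matrix $B$ is
symmetric and purely imaginary, has zero row sums, and satisfies
$B_{k',l'} = B_{k,l}$. Hence
\be
B^* = -B, \qquad B E = 0, \qquad E^* B = 0, \qquad [B, C] = 0.
\label{B}
\ee

\smallskip
\noindent
\textbf{Lemma 1.}
\emph{We have $\dot{A} = [B, A] + 2 K A$ and $\dot{K} = [B, K]$.}

\medskip
\noindent
\textbf{Proof.}
The operation $\nabla Y := \dot{Y} - [B, Y]$ obeys the Leibniz rule. The
diagonal entries of $\nabla A$ are $2 \dot{x}_k A_k$, and the others are
$B_{k,l} (A_k - A_l) = 2 K_{k,l} A_l$. So $\nabla A = 2 K A$. Moreover,
$\nabla G = 0$ by (\ref{G}) and (\ref{B}). Applying $\nabla$ to
$[A, K] = 2 \ri A G$ gives
\[
2 K [A, K] + [A, \nabla K] = 4 \ri K A G,
\]
that is, $[A, \nabla K] = 0$. Since the $A_k$ are distinct, $\nabla K$ is
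diagonal. Finally,
\[
(\nabla K)_{k,k}
= \ddot{x}_k + \sum_{l \neq k} B_{k,l} (K_{k,l} - K_{l,k})
= \ddot{x}_k - \sum_{l \neq k} F_{k,l} = 0
\]
by (\ref{Newton}).
\qedsymb

\medskip
Let $U(t)$ solve $\dot{U} = B U$ with $U(0) = \1_N$. By (\ref{B}) and
Lemma 1, $U(t)$ is unitary and
\be
K(t) = U(t) K(0) U(t)^*, \qquad E^* U(t) = E^*.
\label{U}
\ee

\section{Temporal asymptotics}
We first find the limits of $K(t)$, then express the asymptotic phases
through their eigenvectors, and finally compute what we need of these
eigenvectors.

\subsection{The limits of $K$}
\noindent
\textbf{Lemma 2.}
\emph{As $t \to \pm\infty$, the matrices $U(t)$ and $K(t)$ have limits
$U^\pm$ and $K^\pm$. The matrices $K^\pm$ are upper triangular, with
\be
K^\pm_{k,l} = 2 \ri G_{k,l} \quad (k < l), \qquad
K^\pm_{a,a} = - K^\pm_{a',a'} = \pm \lambda_a,
\label{Kpm}
\ee
for some real numbers $\lambda_1 > \ldots > \lambda_n > 0$.}

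\medskip
\noindent
\textbf{Proof.}
The bounded function $\sum_k k \dot{x}_k$ has derivative
$-\sum_{k < l} (l - k) F_{k,l}$. For $k < l$ we have
$F_{k,l} \geq 2 G_{k,l}^2 \sinh^{-2}(x_k - x_l)$ and $G_{k,l} \neq 0$, so
each function $\sinh^{-2}(x_k - x_l)$ is integrable over $\bR$. Hence
$\dot{U} = B U$ is integrable, and the limits $U^\pm$ exist and are
unitary. By (\ref{U}) the limits $K^\pm$ exist and are similar to $K(0)$.

In particular $\coth(x_k - x_l)$ converges. Since
$\coth^2 - 1 = \sinh^{-2}$, integrability forces the limit to be $1$ for
$k < l$ and $-1$ for $k > l$. This gives the off-diagonal entries of
$K^\pm$.

The diagonal entries of $K^\pm$ are the limits of the $\dot{x}_k$. As
$x_k > x_{k+1}$ at all times, they are non-increasing in $k$ for $K^+$ and
non-decreasing for $K^-$. Being diagonalizable, $K^+$ is annihilated by a
polynomial with simple roots. By triangularity, so is its $2 \times 2$
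block in rows and columns $k, k + 1$. This block has the non-zero
off-diagonal entry $2 \ri G_{k,k+1}$, so its diagonal entries must differ.
The diagonal of $K^+$ is therefore strictly decreasing, and
$x_{a'} = -x_a$ gives it the stated form. The diagonal of $K^-$ lists the
same eigenvalues in increasing order.
\qedsymb

\subsection{The eigenvectors of $K^\pm$}
Fix an index $c$ and write $\lambda := \lambda_c$. This eigenvalue occurs
exactly once on the diagonal of $K^\pm$, at the position $m = c$ for $K^+$
and $m = c'$ for $K^-$. By triangularity, the \emph{last} non-zero
component of a $\lambda$-eigenvector of $K^\pm$ is the $m$th, and so is the
\emph{first} non-zero component of a $\lambda$-eigenvector of $(K^\pm)^*$.

\medskip
\noindent
\textbf{Lemma 3.}
\emph{There are $\lambda$-eigenvectors $v^\pm$ of $K^\pm$ such that
$E^* v^+ = E^* v^-$ and}
\be
\lim_{t \to +\infty} \bigl( q_c(t) - \lambda t \bigr) = \ln |v^+_c|,
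\qquad
\lim_{t \to -\infty} \bigl( q_c(t) + \lambda t \bigr) = - \ln |v^-_{c'}|.
\label{phases}
\ee

\noindent
\textbf{Proof.}
Choose $w_0$ with $K(0)^* w_0 = \lambda w_0$ and $w_0^* A(0) w_0 = 1$, and
set
\[
w(t) := U(t) w_0, \qquad v(t) := e^{-2 \lambda t} A(t) w(t).
\]
Then $K^* w = \lambda w$ by (\ref{U}), and so $K v = \lambda v$ by
(\ref{KA}). Lemma 1 now gives
\[
\dot{v} = B v + 2 (K - \lambda) v = B v,
\]
whence $v(t) = U(t) v(0)$. It follows that $E^* v$ is constant and that
$w^* v = 1$ at all times. By Lemma 2, $v$ and $w$ converge as
$t \to \pm\infty$ to $\lambda$-eigenvectors $v^\pm$ of $K^\pm$ and $w^\pm$
of $(K^\pm)^*$, and $E^* v^+ = E^* v^-$.

The supports of $v^\pm$ and $w^\pm$ meet only at $m$, so
$\overline{w_m} v_m \to (w^\pm)^* v^\pm = 1$. By the definition of $v$,
\[
|v_m|^2 = e^{2 (x_m - \lambda t)} \, \overline{w_m} v_m .
\]
Therefore $x_m - \lambda t \to \ln |v_m^\pm|$. Since $x_c = q_c$ and
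$x_{c'} = -q_c$, this is (\ref{phases}).
\qedsymb

\medskip
\noindent
\textbf{Lemma 4.}
\emph{Any $\lambda$-eigenvectors $v^\pm$ of $K^\pm$ satisfy}
\begin{align}
E^* v^+ & = v^+_c \prod_{a < c}
\left( 1 + \frac{2 \ri g}{\lambda - \lambda_a} \right),
\label{sum+} \\
E^* v^- & = v^-_{c'} \left( 1 + \frac{\ri g_2}{\lambda} \right)
\prod_{a > c} \left( 1 + \frac{2 \ri g}{\lambda - \lambda_a} \right)
\prod_{a \neq c} \left( 1 + \frac{2 \ri g}{\lambda + \lambda_a} \right).
\label{sum-}
\end{align}

\noindent
\textbf{Proof.}
For $v = v^\pm$ put $S_k := v_k + \ldots + v_N$ and $S_{N+1} := 0$, so that
$E^* v = S_1$. By (\ref{Kpm}), rows $a$ and $a'$ of $K^\pm v = \lambda v$
read
\begin{align}
(\lambda \mp \lambda_a) v_a & = 2 \ri g S_{a+1} + 2 \ri \kappa v_{a'},
\label{row1} \\
(\lambda \pm \lambda_a) v_{a'} & = 2 \ri g S_{a'+1}.
\label{row2}
\end{align}

For $v = v^+$ we have $S_c = v_c$, and all the $v_{a'}$ vanish. So
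(\ref{row1}) gives
$S_a = \bigl( 1 + 2 \ri g / (\lambda - \lambda_a) \bigr) S_{a+1}$ for
$a < c$, which proves (\ref{sum+}).

For $v = v^-$ we have $S_{c'} = v_{c'}$. In the same way, (\ref{row2}) with
$a = c + 1, \ldots, n$ gives
\be
S_{n+1} = v_{c'} \prod_{a > c}
\left( 1 + \frac{2 \ri g}{\lambda - \lambda_a} \right).
\label{half}
\ee
To pass from $S_{n+1}$ to $S_1$, put
$Y_k := (\lambda + \ri g) S_k + \ri \kappa S_{k'+1}$ for
$1 \leq k \leq n + 1$. Using first (\ref{row1}) and then (\ref{row2}), we
find for $1 \leq a \leq n$ that
\begin{align*}
(\lambda + \lambda_a)(Y_a - Y_{a+1})
& = (\lambda + \lambda_a)
\bigl( (\lambda + \ri g) v_a - \ri \kappa v_{a'} \bigr) \\
& = 2 \ri g (\lambda + \ri g) S_{a+1}
+ \ri \kappa (\lambda - \lambda_a + 2 \ri g) v_{a'} \\
& = 2 \ri g \bigl( (\lambda + \ri g) S_{a+1} + \ri \kappa S_{a'} \bigr)
= 2 \ri g Y_{a+1}.
\end{align*}
Since $Y_1 = (\lambda + \ri g) S_1$ and
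$Y_{n+1} = (\lambda + \ri g_2) S_{n+1}$, it follows that
\[
(\lambda + \ri g) S_1 = (\lambda + \ri g_2) S_{n+1}
\prod_{a = 1}^n \left( 1 + \frac{2 \ri g}{\lambda + \lambda_a} \right).
\]
The factor with $a = c$ equals $(\lambda + \ri g) / \lambda$. Together with
(\ref{half}), this proves (\ref{sum-}).
\qedsymb

\subsection{Asymptotic phases and momenta}
For real $\mu$ and real $p \neq 0$, define the two-particle phase shift
\[
\delta(p, \mu) := \frac{1}{2} \ln \left( 1 + \frac{4 \mu^2}{p^2} \right)
= \ln \left| 1 + \frac{2 \ri \mu}{p} \right|.
\]

\smallskip
\noindent
\textbf{Theorem 5} (Pusztai \cite{P1})\textbf{.}
\emph{Let $g$ and $g_2$ be any non-zero real numbers, and let $q(t)$ be any
solution of the model (\ref{H}). There are real numbers $q_c^\pm$ and
$p_c^\pm$ $(1 \leq c \leq n)$ such that
\[
q_c(t) - q_c^\pm - t p_c^\pm \to 0
\quad \mbox{and} \quad
\dot{q}_c(t) \to p_c^\pm
\qquad (t \to \pm\infty).
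\]
They obey $p_c^+ = -p_c^-$ and $p_1^+ > \ldots > p_n^+ > 0$, and}
\be
q_c^+ = - q_c^-
- \sum_{a < c} \delta(p_c^- - p_a^-, g)
+ \sum_{a > c} \delta(p_c^- - p_a^-, g)
+ \sum_{a \neq c} \delta(p_c^- + p_a^-, g)
+ \delta(2 p_c^-, g_2).
\label{shift}
\ee

\noindent
\textbf{Proof.}
Lemmas 2 and 3 give all the assertions except (\ref{shift}), with
$p_c^\pm = \pm \lambda_c$, $q_c^+ = \ln |v_c^+|$ and
$q_c^- = -\ln |v_{c'}^-|$. Since $E^* v^+ = E^* v^-$, the right hand sides
of (\ref{sum+}) and (\ref{sum-}) are equal. Taking logarithms of their
moduli yields (\ref{shift}), because $\delta$ is even in $p$.
\qedsymb

\medskip
\noindent
\textbf{Remark.}
In equation (1) of the arXiv text of \cite{P1}, the last term of the
Hamiltonian is printed without the factor $1/2$. The Lax matrix and
Theorem 3 of that paper belong to the normalization (\ref{H}), which is
also the one used in the sequel \cite{P2}. One can check this for $n = 1$,
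where the solutions of (\ref{H}) are given by
\[
\cosh(2 q(t)) = (1 + g_2^2 / \lambda^2)^{1/2} \cosh(2 \lambda (t - t_0)),
\]
so that $q^+ + q^- = \delta(2 \lambda, g_2)$. Both normalizations describe
the same family of models. For the Hamiltonian without the factor $1/2$,
apply Theorem 5 with $\sqrt{2} g_2$ in place of $g_2$.

\section{Discussion}
The proof gives a direct reason for the factorization. Back substitution in
$K^\pm$ produces one factor for each diagonal position above that of
$\lambda_c$. At $t = +\infty$ these positions belong to the particles
$a < c$. At $t = -\infty$ they belong to all $n$ particles and to the mirror
images of the particles $a > c$. The logarithms of the moduli of these
factors are the terms of (\ref{shift}).

The two couplings are treated uniformly, so the auxiliary condition
$g_2 \neq 2 g$ of \cite{P1} does not arise. The independence of $g_2$ from
$g$ costs only the three-line recursion for $Y_a$ in Lemma 4.

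Our argument concerns the scattering theorem alone. The longer methods of
\cite{P1}, \cite{P2}, \cite{P3} and \cite{P4} also yield the Lax matrix of
the dual Ruijsenaars--Schneider--van Diejen model, the action-angle duality,
and the symplecticity of the wave maps, which we have not addressed. It
would be interesting to know whether triangular limits give an equally
short treatment of the $BC_n$ model with three couplings.

\end{document}
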